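\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ex}{\mathcal E}

\title{Exact sampling in linear time\\ for polygon spaces in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm which draws an exact, unweighted sample from the space of closed $n$-gons in $\R^d$ with prescribed edgelengths, in expected time $O(n)$ in a real-number model. It covers the Riemannian measures, on polygon space and on its quotient by rotations, for which the CoBarS method of Cantarella and Schumacher produces weighted samples. The constant depends on $d$ alone: it is uniform in the edgelengths, however degenerate, and in the weights defining the metric. The dependence on $n$ is optimal. The best earlier bound for exact sampling was $O(n^2)$, for equilateral polygons in $\R^3$.

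\medskip\noindent\textbf{MSC-2020 classification:} 60D05, 65C10, 82D60
\end{abstract}

\section{Introduction}

A closed polygon in $\R^d$ with edgelengths $r_1,\dots,r_n$ is a list of unit vectors $y_i$ with $\sum r_iy_i=0$. Such polygons describe freely jointed ring polymers and closed kinematic chains. We want to draw them at random, with exactly the right distribution, in time proportional to the length of the output.

The known samplers achieve parts of this. For equilateral polygons in $\R^3$, the action-angle method \cite{CDSU} is exact and takes time $O(n^{5/2})$, which was reduced to $O(n^2)$ in \cite{CSS}. Shonkwiler and Theis \cite{ST} obtained linear time for a different ensemble, equilateral polygons confined to the unit ball about a vertex. The closest work is CoBarS, by Cantarella and Schumacher \cite{CS}. It handles all dimensions, all edgelengths and a family of metrics, by closing a random open polygon with a M\"obius transformation. Its output is biased, and the main theorem of \cite{CS} computes a correcting weight in time $O(n)$. Weighted averages then converge to the right limit, but no bound is given on the number of samples needed. We remove the weights, keeping the generality and the linear time (Theorem~\ref{main}). To our knowledge this is new even for equilateral polygons in $\R^3$.

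The idea is to freeze most of the edges into a few rigid arms. This leaves a polygon with a bounded number of sides, the \emph{core}, which can be sampled in constant time. The arms must then be drawn with a bias proportional to the volume of the space of cores. We estimate that volume uniformly, and produce the bias by one of two recursions, according as the longest edge leaves the others loose or pulls them taut.

Several ingredients are borrowed. Diagonal lengths and dihedral angles are the coordinates of \cite{KM,CSh}. Sampling part of a conditioned sum freely and completing it recursively is the probabilistic divide-and-conquer of Arratia and DeSalvo \cite{AD}. We avoid evaluating densities by using Bernoulli factories \cite{NP,Hub}, as is done for diffusion bridges in \cite{BJL}. For the quotient we use the comparison of adaptive sampling with volume sampling due to Deshpande and Vempala \cite{DV}.

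\section{Measures and Trials}

Let $d\ge2$ and $n\ge3$. Fix lengths $r_i>0$, each less than half their sum, and weights $\varrho_i>0$. Let $\omega$ be the uniform probability measure on $S^{d-1}$, and let $\Pol\subset(S^{d-1})^n$ be the set where $\sum r_iy_i=0$. Following \cite{CS}, give the $i$th sphere radius $\varrho_i$ and let $P_{\varrho,r}$ be the normalized volume induced on $\Pol$. For $n>d$, let $\hat P_{\varrho,r}$ be the normalized volume of the quotient metric on $\Pol/\SO(d)$. For $d=3$ and $\varrho_i=\sqrt{r_i}$ this is the symplectic volume.

We compare both with the measure $\mu_r=\delta_0(\sum r_iy_i)\,\omega^n$ of a random flight conditioned to close. By the coarea formula,
\begin{equation}\label{coarea}
P_{\varrho,r}\propto\det\Big(\sum_i(r_i/\varrho_i)^2(I_d-y_iy_i^T)\Big)^{1/2}\mu_r .
\end{equation}
Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\sum\varrho_i^2y_iy_i^T$. By the orbit volume formula in \cite[Section~4]{CS}, $\hat P_{\varrho,r}$ is the image of a constant multiple of $\prod_{k<l}(\lambda_k+\lambda_l)^{-1/2}P_{\varrho,r}$.

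We charge unit cost for drawing a uniform random real and for real arithmetic, comparisons, integer parts, elementary functions, and the Bessel functions $I_{d/2-1}$ and $I_{d/2}$ (which are elementary for odd $d$). Gamma variables, beta variables and random rotations then have expected cost $O(1)$ \cite{Dev}.

\begin{theorem}\label{main}
For every $d\ge2$ there are a constant $C_d$ and an algorithm which, given any $n$, $r$ and $\varrho$, returns a polygon with law exactly $P_{\varrho,r}$ in expected time at most $C_d\,n$, preprocessing included. The same holds for $\hat P_{\varrho,r}$ when $n>d$, and for the normalization of $\mu_r$ whenever $\mu_r$ is finite.
\end{theorem}

Below, $C$, $c$ and the constants in $O$, $\lesssim$, $\asymp$ are positive, depend only on $d$, and may change from line to line. A hypothesis such as $\gamma\le c$ means that $\gamma$ is below a sufficiently small constant.

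For a set $I$ of indices, let $V_I$ be the span of $(y_i)_{i\in I}$, let $|y_I|$ be the volume of the parallelepiped on these vectors, and put $\varrho_I=\prod_I\varrho_i$ and $r_I=\prod_Ir_i$. The letters $Q,R$ denote pairs of indices. Define
\[
N^2=\sum_R(r_R/\varrho_R)^2|y_R|^2,\qquad e_k=\sum_{|I|=k}\varrho_I^2|y_I|^2,\qquad W=\prod_{k=1}^{d-1}e_k^{-1/2}.
\]
By Cauchy--Binet, $N^2$ and $e_k$ are elementary symmetric functions of the eigenvalues of $d\times d$ matrices. So they are computable in time $O(n)$, $e_k\asymp\lambda_1\cdots\lambda_k$, and $W\asymp\prod_{k<l}(\lambda_k+\lambda_l)^{-1/2}$. If $M\succeq0$ has top eigenvalues $m_1\ge m_2$, then $\det((\operatorname{tr}M)I_d-M)\asymp(\operatorname{tr}M)^{d-2}m_1m_2$. Hence the density in \eqref{coarea} is comparable to a known multiple of $N$.

A \emph{trial} for a measure $\mathfrak m$ of mass $|\mathfrak m|\le1$ is a procedure which returns a point of each set $E$ with probability $\mathfrak m(E)$, and fails with probability $1-|\mathfrak m|$. Its \emph{cost} is its expected running time. A trial can be \emph{thinned} to one for $f\mathfrak m$, for any computable $0\le f\le1$. It therefore suffices to find trials of cost $O(n)$ and mass $\gtrsim1$ for constant multiples of $\mu_r$, $N\mu_r$ and $NW\mu_r$. We thin them to the exact density and repeat until success.

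Huber \cite[Theorem~1]{Hub} proved the following. Given $A>1$, $\epsilon>0$ and a coin of unknown bias $p$ with $Ap\le1-\epsilon$, one can simulate an $Ap$-coin with at most $9.5A/\epsilon$ flips on average. His algorithm uses $O(1)$ operations per flip.

\begin{lemma}\label{coins}
(a) If $A\ge1$ and $A|\mathfrak m|\le\frac12$, a trial for $\mathfrak m$ gives one for $A\mathfrak m$ at $O(A)$ times the cost.

(b) From a coin of bias $p\ge p_0$, where $p_0>0$ is a known constant, one can simulate a $p_0/(2p)$-coin with $O(1)$ flips on average.
\end{lemma}
\begin{proof}
(a) Flip an $A|\mathfrak m|$-coin, and on heads repeat the trial until it succeeds. The second stage uses $A$ calls on average. Wald's identity gives the cost.

(b) Put $a=1-p_0/2$. Choose $j\ge0$ with probability $(1-a)a^j$ and flip $j$ coins of bias $(1-p)/a\le a$. All are heads with probability $(1-a)/p$.
\end{proof}

\begin{lemma}\label{powers}
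Let $f$ be a product of powers of affine functions which are positive in the interior of a polytope $\Pi$, with $\int_\Pi f<\infty$. Suppose that the dimension, the numbers of facets and factors, and the exponents are $O(1)$. Then at cost $O(1)$ we can compute a number $Z\lesssim\int_\Pi f$ and run a trial for $f\,dx/Z$.
\end{lemma}
\begin{proof}
Triangulate $\Pi$, and split each simplex according to its largest barycentric coordinate, say $t_0$. In the coordinates $x_i=\log(t_i/t_0)\le0$, the Jacobian is comparable to a known multiple of $e^{\sum x_i}$. Each affine factor is comparable to $\max_ic_ie^{x_i}$, where the $c_i\ge0$ are its values at the vertices. So on each of $O(1)$ polyhedra the density is comparable to $e^g$ with $g$ affine.

By integrability, $g$ attains its maximum on such a polyhedron at a point $v$, and $B=\{g\ge g(v)-1\}$ is a bounded polytope. Convexity gives $e^g\le\sum_{j\ge1}e^{g(v)+1-j}\,1_{v+j(B-v)}$. The right side is a multiple of a mixture of uniform distributions on polytopes, and its integral is $\lesssim\int_Be^g$. Mix these majorants, sample, and thin.
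\end{proof}

\section{Polygons with Few Sides}

We first name the scales that govern a polygon.

\begin{definition}\label{scales}
Given lengths $\ell_1\ge\ell_2\ge\cdots$ and $\delta>0$, put $u_i=(1+\ell_i/\delta)^{-1}$, $\tau(I)=\sum_I\ell_i^2u_i$, and
\[
z=\delta^{-d}\prod_iu_i^{(d-1)/2},\qquad
\theta_I^2=\Big(1+\frac{\tau(I)}{\delta^2}\Big)\frac{\tau(I^c)}{\tau(I)+\tau(I^c)}\prod_{i\in I}u_i,\qquad w_I=\frac{|y_I|}{\theta_I}.
\]
For a pair $Q$, let $a_1\ge a_2$ be its lengths and $b_1\ge b_2\ge\cdots$ the other lengths. Let $Q'$ be the pair with lengths $b_1,b_2$. Put $s_Q=\min(\delta,a_2)$, $\varepsilon=(\sum_{i\ge5}\ell_i^2)^{1/2}$, and
\[
\gamma=\min\Big\{1,\frac{|\ell_1-\ell_2-\ell_3+\ell_4|+\varepsilon}{\delta}\Big\},\qquad
\gamma_Q=\min\Big\{1,\frac{a_1-a_2+b_1-b_2+(\sum_{j\ge3}b_j^2)^{1/2}}{\delta}\Big\}.
\]
Missing lengths count as $0$.
\end{definition}

The numbers $\gamma$ and $\gamma_Q$ detect polygons close to certain quadrilaterals. Indeed, suppose that $\delta\le(\ell_2+\ell_3+\ell_4-\ell_1)^++C\varepsilon$. If $\gamma\le c$, then $\delta\le2\ell_4+O(\gamma\delta)$. If $\gamma_Q\le c$, then $\ell_3\gtrsim\delta$, so each of $Q,Q'$ contains one of the three longest sides. Therefore
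\begin{equation}\label{four}
\gamma\le c\ \text{ or }\ \gamma_Q\le c\quad\Longrightarrow\quad\ell_4\gtrsim\delta,\qquad\text{and in the second case }Q\cup Q'=\{1,2,3,4\}.
\end{equation}
In this situation we call the remaining sides \emph{short}.

A polygon is \emph{small} if it has $m\le3K$ sides, where $K=K(d)$ is fixed in Section~\ref{sec:core}. For small polygons we always take $\delta=\ell_2+\dots+\ell_m-\ell_1>0$, and put $s_i=\min(\ell_i,\delta)$. Note that $s_1\asymp s_2\asymp s_3\asymp\delta$. All polygons in the rest of this section are small.

\subsection{Triangulations}

A triangle with sides $a_1,a_2,a_3$ and area $\Delta$ has three \emph{slacks} $a_i+a_j-a_k$. By Heron's formula, $h=\Delta^2/(a_1a_2a_3)$ is comparable to the least slack. The angle $\alpha$ between the first two sides satisfies $\sin^2\alpha=4ha_3/(a_1a_2)$. Put $\beta=(d-3)/2$. If these two sides have independent uniform directions, then $\cos\alpha$ has density proportional to $\sin^{2\beta}\alpha$, so $a_3$ has density
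\begin{equation}\label{kernel}
\mathrm{const}\cdot h^\beta\,\big(a_3/(a_1a_2)\big)^{(d-1)/2}.
\end{equation}

Arrange the sides of a polygon in any order and triangulate it. The lengths of the diagonals range over a polytope $\Pi$ of dimension $m-3$. Multiplying the kernels \eqref{kernel} shows that under $\mu_\ell$ they have density
\begin{equation}\label{density}
\mathrm{const}\cdot\prod_i\ell_i^{-(d-1)/2}\prod_Th_T^\beta ,
\end{equation}
with an explicit constant depending on $d$ and $m$. Given the diagonals, the triangles $T$ are glued by independent uniform orthogonal maps fixing the diagonals.\footnote{Polygons with a degenerate triangle form a null set by a dimension count, with one exception: a diagonal of a planar quadrilateral with sides equal in pairs can vanish on a set of positive measure. In that case we only sample the measures $w_Q\mu_\ell$, using the diagonal which cuts off $Q$, and they vanish on that set.}

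Each $T$ divides the sides of the polygon into three branches. Let $s_T$ be the minimum of $\delta$ and their three total lengths. For a diagonal or side of length $x$, let $\bar x$ be the smaller of the two total lengths which it separates. Let $U$ be the uniform probability measure on $\Pi$.

\begin{lemma}\label{box}
On $\Pi$ we have $h_T\lesssim s_T$ and $\bar x-\delta\le x\le\bar x$. With $U$-probability $\gtrsim1$, $h_T\asymp s_T$ and $x\asymp\bar x$ hold for all $T$ and $x$. Moreover $\vol\Pi\asymp\delta^{-1}\prod_Ts_T\asymp\prod_{i\ge4}s_i$. Consequently the measure \eqref{density} is comparable to
\begin{equation}\label{normal}
z\prod_T(h_T/s_T)^\beta\,dU.
\end{equation}
\end{lemma}
\begin{proof}
Root the triangulation at side $1$. Let $a_1,a_2$ be the lower sides of $T$ and $A_1,A_2$ the total lengths of the corresponding branches, so that $s_T\asymp\min(\delta,A_1,A_2)$. The slacks of $T$ are $p_T=a_1+a_2-a_3$ and $2a_j-p_T$ for $j=1,2$. Each diagonal equals the total length below it minus the sum of the $p_T$ below it, and $\sum p_T=\delta$. This gives the first assertion, and $0\le p_T\lesssim s_T$.

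Some $T_0$ has $s_{T_0}\asymp\delta$. The other $p_T$ are volume-preserving coordinates, so $\vol\Pi\lesssim\delta^{-1}\prod s_T$. View the tree as a knockout tournament among sides $2,\dots,m$, won by the longer side. Then $s_T\asymp s_i$ for the loser $i$ at $T$, so $\prod s_T\asymp\prod_{i\ge3}s_i$.

For the lower bounds, let the length of side $1$ vary; the feasible $p$ still form a convex set. At $p_T=s_T/(4m)$ we have $a_j\ge\frac34A_j$, $2a_j-p_T\ge A_j$ and $\sum p_T\le\delta/4$. There is also a feasible point at which side $1$ has length $\ell_1-\ell_3$, and there $\sum p_T=\delta+\ell_3\ge(1+1/m)\delta$. The convex combination of the two with $\sum p_T=\delta$ gives weight at least $1/(m+1)$ to the first. At this point of $\Pi$ we have $p_T\gtrsim s_T$ and $2a_j-p_T\gtrsim A_j$. These bounds survive if we vary each $p_T$ with $T\ne T_0$ by at most $cs_T$ and compensate at $T_0$.
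\end{proof}

We will also use the following consequence of shrinking $\Pi$ toward a maximum point:
\begin{equation}\label{concave}
U\{f\le v\max f\}\lesssim v\qquad\text{for every concave $f\ge0$, $f\not\equiv0$.}
\end{equation}

Given an ordering $i_1,\dots,i_m$ of the sides, put $I_k=\{i_1,\dots,i_k\}$ and $X_k=\sum_{I_k}\ell_iy_i$. The lengths $x_k=|X_k|$ are the diagonals of a fan triangulation. For $2\le k<m$, let $\alpha_k$ be the angle between $X_{k-1}$ and $y_{i_k}$, let $T_k$ be their triangle, and put $\varsigma_k=\sin\alpha_k\cdot\theta_{I_{k-1}}/\theta_{I_k}$. For $k\le d$, the gluing rule gives
\[
\dist(y_{i_k},V_{I_{k-1}})=\xi_k\sin\alpha_k,
\]
where $\xi_2=1$ and $\xi_k^2\sim\mathrm{Beta}(\frac{d-k+1}2,\frac{k-2}2)$, independently of each other and of the diagonals. Since $\theta_{\{i\}}\asymp1$, we have $w_{I_k}\asymp\prod_{j=2}^k\varsigma_j\xi_j$.

\begin{lemma}\label{angles}
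We have $\sin\alpha_k\lesssim\varsigma_k\lesssim1$ and
\begin{equation}\label{sigma}
\varsigma_k^2\asymp\frac{h_{T_k}}{s_{T_k}}\cdot\frac{x_k/\bar x_k}{x_{k-1}/\bar x_{k-1}}.
\end{equation}
In particular $w_I\lesssim1$, $\dist(y_i,V_I)\lesssim\theta_{I\cup i}/\theta_I$, and for a fan \eqref{normal} is comparable to $z\prod_k\varsigma_k^{d-3}\,dU$.
\end{lemma}
\begin{proof}
Let $A$, $l$, $B$ be the total lengths of $I_{k-1}$, $\{i_k\}$, $I_k^c$. A set of total length $t$ has $\tau\asymp t\min(t,\delta)$. Since $l<A+B$, either $B\gtrsim A+l$ or $A\gtrsim B+l$. In these two cases $\theta_{I_k}^2/\theta_{I_{k-1}}^2$ is comparable, respectively, to
\[
\frac{\min(A,l,\delta)}{\min(A,l)}\qquad\text{and}\qquad\frac{\min(B,l,\delta)\,B}{l\,(l+B)}.
\]
In each case this is at most $1$ and is comparable to $s_{T_k}\bar x_k/(\bar x_{k-1}l)$. As $\sin^2\alpha_k=4h_{T_k}x_k/(x_{k-1}l)$, we obtain \eqref{sigma}.

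If $\bar x_{k-1}\ge2\delta$ or $B\le l/2$, then $x_{k-1}\gtrsim\bar x_{k-1}$ throughout $\Pi$, so $\varsigma_k\lesssim1$. Otherwise $s_{T_k}\gtrsim\min(\bar x_{k-1},l)$ and $\bar x_k\gtrsim\max(\bar x_{k-1},l)$. Then $\theta_{I_k}\gtrsim\theta_{I_{k-1}}$, and again $\varsigma_k\lesssim1$. The last claim follows by telescoping \eqref{sigma}.
\end{proof}

\subsection{Volume estimates}

Say that $f\ge0$ has \emph{rate} $H$ if $f\mu_\ell/(CHz)$ has a trial of cost $O(1)$. If $f$ is computable and has a majorant of the kind in Lemma~\ref{powers}, it suffices to show that the majorant has $\mu_\ell$-integral $\lesssim Hz$. Write $x_Q=|\sum_Q\ell_iy_i|$.

\begin{lemma}\label{upper}
(a) For $d\ge3$, the function $1$ has rate $1$, and $\mu_\ell\{x_Q\le vs_Q\}\lesssim v^{d-2}z$ for all $v>0$.

(b) For $d=2$, the function $1$ has rate $\log(2/\gamma)$ if $\gamma>0$, and $w_Q$ has rate $\delta/s_Q$.
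\end{lemma}
\begin{proof}
(a) The first claim follows from \eqref{normal}, as $\beta\ge0$. It implies the second unless $v\le c$. If then $x_Q\le vs_Q$ is feasible, $b_1\ge\ell_3\gtrsim\delta$ forces $b_2\gtrsim\delta$. Use a fan which starts with $Q$ and then the side $b_1$. Both triangles on the diagonal $x_Q$ have $s_T\gtrsim s_Q$ and $h_T\lesssim x_Q$. So \eqref{normal} and \eqref{concave} give the bound $v^{2\beta+1}z$.

(b) Scale so that $\delta=1$. Split $\Pi$ according to which slack $q_T$ is least in each triangle. On each piece $h_T\asymp q_T\lesssim s_T$. Cancelling the diagonals along the tree gives a relation $\sum\pm q_T=g$, where $g$ is a signed sum of all the $\ell_i$. Any $m-3$ of the $q_T$ are volume-preserving coordinates. So the mass of the piece is at most $Cz$ times the density at $g$ of $\sum_{i\ge3}\pm Y_i$, where the $Y_i$ are independent with densities proportional to $t^{-1/2}$ on $[0,Cs_i]$.

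If $s_4\le c$, then $|g|\ge\ell_2+\ell_3-\ell_1-O(\ell_4)\ge\frac12$, while $\sum_{i\ge4}Y_i\le\frac14$, and the density is $O(1)$. Otherwise $\pm Y_3\pm Y_4$ has density $\lesssim1+\log^+(1/|t|)$ at $t$. Adding the other terms gives the bound $C(1+\log^+(1/(|g|+s_5)))$ at $g$. This is immediate if $|g|\ge Cs_5$, and follows by averaging over $Y_5$ if not. Every signed sum of $\ell_1,\dots,\ell_4$ has modulus at least $\min(|\ell_1-\ell_2-\ell_3+\ell_4|,\,\ell_2+\ell_3+\ell_4-\ell_1)$, so $|g|+s_5\gtrsim\gamma$.

For $w_Q$, take a fan starting with $Q$. By \eqref{sigma}, $w_Q$ cancels the factor of $T_2$ in \eqref{normal}. One of the $Y_i$ becomes uniform on $[0,Cs_Q]$, so the density is $\lesssim1/s_Q$.
\end{proof}

\begin{lemma}\label{lower}
(a) If $|I|\le\min(d,m-1)$, then $\mu_\ell\{w_I\ge c\}\gtrsim z$.

(b) Let $d=2$ and $\gamma\le c$. Then $|\mu_\ell|\gtrsim z\log(1/\gamma)$. The same bound holds for $\mu_\ell\{w_R\ge c\}$ if $R$ contains a short side.

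(c) Let $d\ge3$, $C\gamma_Q\le v\le c$ and $R\notin\{Q,Q'\}$. Then $\mu_\ell\{v\delta\le x_Q\le2v\delta,\ w_R\ge c\}\gtrsim v^{d-2}z$.
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{box} and \eqref{sigma}.

For (b) and (c), attach the short sides one at a time to side $1$. Require each to make an angle in $[\pi/6,\pi/3]$ with the current diagonal. Each such triangle has $h_T\asymp s_T$, and its new diagonal ranges over an interval of length $\asymp s_T$. A quadrilateral remains, whose first side has changed by $O(\varepsilon)$ and whose two triangles have $s_T\asymp\delta$ by \eqref{four}.

In (b), cut it by a diagonal $x_{\{2,3\}}$ with $\ell_2+\ell_3-x_{\{2,3\}}\in[v\delta,2v\delta]$, where $C\gamma\le v\le c$. In (c), cut it by $x_Q\in[v\delta,2v\delta]$. In either case both triangles have $h_T\asymp v\delta$, so these polygons have mass $\gtrsim v^{d-2}z$. In (b), sum over dyadic $v$.

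It remains to show that $|y_R|\ge c$, and hence $w_R\ge c$, on a fixed fraction of this mass. A short side makes an angle bounded away from $0$ and $\pi/2$ with the lines of the other two sides of its triangle. One of those two is, or separates it from, the other member of $R$. Reflect the part containing the short side in that line. This preserves the measure, and at least one of the two polygons has $|y_R|\ge c$. The remaining case is (c) with $R$ meeting both $Q$ and $Q'$. There the sides in $Q$ are nearly perpendicular to the diagonal $x_Q$ and rotate uniformly about it, which suffices because $d\ge3$.
\end{proof}

\section{Reducing to a Core}\label{sec:core}

An \emph{arm} is a set of edges. Its \emph{shape} is its configuration up to orthogonal maps, and its \emph{length} is the norm of the sum of its edge vectors. Replace several disjoint arms by these sums. If the result is a small polygon, with sides $\ell$, we call it a \emph{core}. Under $\omega^n$ the orientations of the arms are independent and uniform given their shapes $A$. Hence
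\begin{equation}\label{disint}
\mu_r=\int\mu_\ell\;\pi(dA),
\end{equation}
where $\pi$ is the law of $A$ under $\omega^n$, restricted to $\delta>0$, and each arm is attached to its side by a uniform orthogonal map. This remains true if the choice of arms depends on the configuration, provided that rotating the chosen arms does not change it.

For the full polygon we apply Definition~\ref{scales} to $r$ and a number $\delta_*$ chosen below. Given a set $J$ of edges which are sides of the core, let $\Lambda\ge1$ be the largest factor by which $\delta$, $\gamma$, $\gamma_Q$ or $\theta_I$ differs between the core and the full polygon. Here $Q,I\subset J$ and $|I|\le\min(d,n-1)$.

\begin{proposition}\label{reduce}
In time $O(n)$ one can compute $\delta_*,Z_*>0$ such that, for every set $J$ of at most $d+2$ edges, there is a decomposition \eqref{disint} with the edges of $J$ among the sides and the following properties.
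\begin{enumerate}
\item[(a)] $\Lambda^{d+4}z\,\pi/(CZ_*)$ has a trial of cost $O(n)$, where $z$ is that of the core.
\item[(b)] $\int_{\Lambda\le C}z\,d\pi\gtrsim Z_*$.
\item[(c)] If the full polygon has $\gamma\le c$ or some $\gamma_Q\le c$, then the conclusion of \eqref{four} holds for it, and its four longest edges are sides of every core.
\end{enumerate}
\end{proposition}

If $n\le K$, the polygon is its own core, with $\delta_*=\delta$ and $Z_*=z$. Otherwise number the edges so that $r_1\ge\dots\ge r_K$ are the $K$ longest, and put
\[
\eta^2=\sum_{i\ge K}r_i^2,\qquad g=r_1-(r_2+\dots+r_K).
\]
Call $r$ \emph{loose} if $g\le-r_K$, or if $\eta\ge4\sqrt Kr_K$ and $g\le\sqrt K\eta/8$. Otherwise call it \emph{taut}. Each case will require $K$ to exceed a bound depending only on $d$.

\subsection{Loose polygons}

Here the arms need only a mild bias toward unusually small and large lengths.

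\begin{lemma}\label{arm}
Consider an arm with $k$ edges, length $b$ and $\sigma^2=\sum r_i^2$. The measure $c\,(\sigma/b)^{1/8}e^{b/\sigma}\omega^k$ has a trial of cost $O(k)$.
\end{lemma}
\begin{proof}
Scale so that $\sigma=1$. For a subarm $B$ of length $b_B$, put $v_B=\sum_Br_i^2$ and
\[
f_B=(\sqrt{v_B}/b_B)^{v_B/8}e^{b_B}.
\]
We claim that $1\le\E f_B\le e^{C\sqrt{v_B}}$ under $\omega^k$. The lower bound is Jensen's inequality, as $\E b_B^2=v_B$. A coordinate of a uniform unit vector has characteristic function of modulus at most $(1+ct^2)^{-1/4}$. So a coordinate of $\sum_Br_iy_i/\sqrt{v_B}$ obeys the same bound, and
\[
\E(\sqrt{v_B}/b_B)^{1/4}\lesssim\int|t|^{-3/4}(1+ct^2)^{-1/4}\,dt\lesssim1.
\]
By Hoeffding's inequality and Cauchy--Schwarz, $Y=\max(1,\sqrt{v_B}/b_B)^{1/8}e^{b_B/\sqrt{v_B}}$ has bounded mean. Since $f_B\le Y^{\sqrt{v_B}}$, the claim follows.

Suppose that $B$ is formed by joining $B_1$ and $B_2$ at an angle $\alpha$. Then $\max(b_{B_1},b_{B_2})\sin\alpha\le b_B\le b_{B_1}+b_{B_2}$. Bound the maximum below by the geometric mean with weights $v_{B_j}/v_B$, and use $t^t(1-t)^{1-t}\ge\frac12$. This gives
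\[
f_B\le(\sqrt2/\sin\alpha)^{v_B/8}f_{B_1}f_{B_2}.
\]
To sample the shape of $B$ with bias $f_B$, sample $B_1$ and $B_2$ recursively, draw $\alpha$ with density proportional to $\sin^{d-2-v_B/8}\alpha$, and glue. Accept with the ratio of the two sides of this inequality; otherwise start $B$ again. By the claim, the acceptance probability is at least $e^{-C\sqrt{v_B}}$.

To choose the recursion tree, lay intervals of lengths $(r_i^2+1/k)/2$ end to end in $[0,1]$. Group the edges by the dyadic intervals containing the midpoints. A node at depth $j$ with at least two edges has $v_B\le2^{2-j}$ and $2^j\le2k$. So the tree has $O(k)$ nodes and is built in time $O(k)$. Each node is visited at most $\prod_je^{C2^{-j/2}}\lesssim1$ times on average. We store only lengths and gluing maps, and recover the edges at the end.

This samples $f\omega^k/\E f$, where $f\ge1$ is the weight at the root. Thinning by $1/f$ gives a coin of bias $1/\E f\gtrsim1$. Lemma~\ref{coins}(b) then supplies a coin of bias $c\,\E f$, which removes the unknown normalization.
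\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce} for loose $r$]
Put $\delta_*=\eta+\max(0,-g)$ and $Z_*=\delta_*^{-d}\prod_{i\le K}(1+r_i/\delta_*)^{-(d-1)/2}$. Keep the edges of $J$ and the first $K$ edges as sides. Since $\delta_*$ satisfies the hypothesis of \eqref{four}, part (c) holds.

Distribute the other edges among $K$ arms, always adding to the arm with least sum of squares $\sigma_j^2$. The $\sigma_j^2$ then differ by at most $r_K^2$. If $\eta\ge4\sqrt Kr_K$, they satisfy $\sigma_j\ge\eta/(2\sqrt K)$. Let $b_j$ be the lengths of the arms; empty arms are omitted from the core.

Put $\Lambda_+=1+\sum b_j/\eta$. Let $\Lambda_-\ge1$ be least such that at least $K/2$ sides have length $\ge\eta/\Lambda_-$. We compare the core with the full polygon.
\begin{itemize}
\item Since $\delta=-g+O(\Lambda_+\eta)$, the numbers $\delta+\eta$ and $\delta_*$ agree within a factor $C\Lambda_+$.
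\item The numerators in $\gamma$ and $\gamma_Q$ differ by $O(\Lambda_+\eta)$, and are $\gtrsim\eta/\Lambda_-$ for both polygons.
\item Computed with $\delta_*$ for both polygons, the values of $\tau(I^c)$ differ by $O(\Lambda_+^2\eta^2)$ and are $\gtrsim\eta^2/\Lambda_-^2$.
\end{itemize}
As $|I|\le d$, we get $\Lambda^{d+4}\lesssim(\Lambda_+\Lambda_-(1+\eta/\delta))^q$, with an integer $q$ independent of $K$.

If $\delta<\eta$, lowering the parameter of Definition~\ref{scales} from $\eta$ to $\delta$ decreases every $u_i$. It multiplies at least $K/2$ of them by at most $2\Lambda_-\delta/\eta$. Using $2(d+q)$ of these, we find that for all $\delta>0$
\[
z\lesssim\Lambda_+^C\Lambda_-^{d+q}\min(1,\delta/\eta)^qZ_*.
\]
If $\eta<4\sqrt Kr_K$, then $\Lambda_-\lesssim1$. Otherwise $\sigma_j\asymp\eta$, and when $\Lambda_->1$ at least $K/2$ arms have $b_j\le\eta/\Lambda_-$. So for $K\ge16(d+2q)$,
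\[
\Lambda^{d+4}z\lesssim\Lambda_+^C\Lambda_-^{d+2q}Z_*\lesssim Z_*\prod_j(\sigma_j/b_j)^{1/8}e^{b_j/\sigma_j}.
\]
Lemma~\ref{arm} and thinning prove (a).

Since $\E b_j^4\le3\sigma_j^4$, the Paley--Zygmund and Markov inequalities show that all $b_j$ lie in $[\sigma_j/2,4\sigma_j]$ with probability at least $8^{-K}$. On this event the other sides together exceed side $1$ by at least $\sum b_j-g$, which is $\gtrsim\eta$ by looseness. They exceed any one arm by at least $Kr_K+(K-1)\sigma_{\min}/2-4(\sigma_{\min}+r_K)\gtrsim\eta$. Hence $\delta\gtrsim\eta$, $\Lambda\lesssim1$ and $z\asymp Z_*$, which proves (b).
\end{proof}

\subsection{Taut polygons}

In this subsection the constants do not depend on $K$. Fix a unit vector $e$, and call $\langle y,e\rangle$ the \emph{height} of $y$. Put $\varphi(t)=\int e^{t\langle y,e\rangle}d\omega$ and $L=\varphi'/\varphi=I_{d/2}/I_{d/2-1}$. Under the \emph{tilted} law $e^{t\langle y,e\rangle}\omega/\varphi(t)$, the height has mean $L(t)$ and variance $L'(t)$. The standard expansions give
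\[
\varphi(t)\asymp\frac{e^t}{(1+t)^{(d-1)/2}},\quad L'(t)\asymp\frac1{(1+t)^2},\quad
L(t)=\begin{cases}t/d+O(t^3),&t\to0,\\1-\frac{d-1}{2t}+O(t^{-2}),&t\to\infty.\end{cases}
\]

Let $\kappa$ solve $\sum_{i\ge2}r_iL(\kappa r_i)=r_1$, and put $\nu=\sum_i\min(1,\kappa r_i)^2$. Tautness implies $\nu\gtrsim K$. This is clear if $\kappa r_K\ge1$. Otherwise, for large $K$,
\[
\kappa\eta^2\gtrsim\sum_{i>K}r_iL(\kappa r_i)=g+\sum_{i=2}^Kr_i(1-L(\kappa r_i))\ge g+cKr_K\gtrsim\sqrt K\eta,
\]
and $\nu\ge\kappa^2\eta^2$.

We need $\kappa$ only to relative accuracy $O(n^{-1/2})$, which leaves an error $O(\sqrt\nu/\kappa)$ in its equation. This takes time $O(n)$. First replace $L(t)$ by $t/2$ for $t\le1$ and by $1-1/(2t)$ for $t>1$. This function lies between $L(ct)$ and $L(Ct)$, so the new root $\kappa_0$ is comparable to $\kappa$. It is found in linear time by repeatedly testing the median of the remaining breakpoints $1/r_i$. Next, in the terms with $\kappa_0r_i\in[1/n,n]$, round $r_i$ inside $L$ to a power of $1+n^{-1/2}$. In the others use the expansions above without their error terms. Each change amounts to multiplying the argument of $L$ by $1+O(n^{-1/2})$. After collection only $O(\sqrt n\log n)$ terms remain, and $O(\log n)$ bisections finish.

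From now on we use this approximate value, and scale so that $\kappa=1$.

\begin{lemma}\label{bridge}
Let $M\ge3$ and $l_1,\dots,l_M\ge1$. Let $f_j$ be the density of $l_j\langle y,e\rangle$ under the tilt $l_j$. For every $v$, the measure $c\sqrt M\,\delta_0(\sum t_j-v)\prod f_j(t_j)\,dt$ has a trial of cost $O(M)$. If $|v-\sum l_jL(l_j)|\le C\sqrt M$ and $M$ exceeds a large constant, its mass is $\gtrsim1$.
\end{lemma}
\begin{proof}
We have $f_j(l_j-p)\asymp e^{-p}(p(2l_j-p)/l_j)^\beta$ on $[0,2l_j]$. So the variances are $\asymp1$, the centered third absolute moments and the integrals $\int f_j^{3/2}$ are bounded, and $f_j\gtrsim1$ on an interval of length $\frac12$. The characteristic functions are therefore bounded in $L^3$ by Hausdorff--Young, and have modulus at most $\exp(-c\min(\xi^2,1))$ at $\xi$. Fourier inversion shows that $f_1*\dots*f_M\lesssim M^{-1/2}$, and that this convolution is uniformly within $o(M^{-1/2})$ of the matching Gaussian density. This proves the last claim, and lets us choose $c$ so that the mass is always at most $\frac12$.

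Both $f_j$ and $f_j^{3/2}$ are dominated by the sum of two gamma densities in $l_j\pm t$, so they can be sampled at cost $O(1)$. For bounded $M$, use $f_1f_2f_3\le\sum_{i<j\le3}(f_if_j)^{3/2}$. Choose one of the three pairs, draw its variables from $cf_i^{3/2}$ and $cf_j^{3/2}$, draw $t_4,\dots,t_M$ freely, solve for the remaining variable, and thin.

For $M>3A$, where $A$ is a large constant, put $M'=\lceil M/A\rceil$. Draw $t_j$ freely for $j>M'$, and call the trial for the first $M'$ variables with the remaining sum. Amplify the resulting trial by $\sqrt{M/M'}\le\sqrt A$ using Lemma~\ref{coins}(a). The cost satisfies $T(M)\le C\sqrt A\,(M+T(M'))$. Since $M'\le2M/A$, this gives $T(M)=O(M)$ once $\sqrt A\ge4C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduce} for taut $r$]
Put $\Phi=\prod_{i\ge2}\varphi(r_i)$, $\delta_*=1$ and $Z_*=\Phi e^{-r_1}(1+r_1)^{-(d-1)/2}\nu^{-1/2}$. As $\nu$ is large, $\gamma=\gamma_Q=1$ for the full polygon, so (c) is vacuous. Add edge $1$ to $J$, and put
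\[
\lambda=\sum_{i\notin J}r_iL(r_i)\gtrsim\nu,\qquad b_0=r_1-\sum_{J\setminus1}r_i=\lambda+O(\sqrt\nu).
\]

\emph{The core.} Run through the edges outside $J$ with $r_i<1$, ending a block as soon as its sum has length at least $1$. The completed blocks have lengths in $[1,2]$. These blocks, and the edges outside $J$ with $r_i\ge1$, are the \emph{links}. One unfinished block may remain. Rotating any of these pieces does not change the partition.

Suppose that the pieces have total length at least $\lambda-O(\sqrt\nu)$, as they must if the polygon closes. Since $rL(r)\ge r-C$ for $r\ge1$ and $rL(r)\gtrsim r^2$ for $r<1$, the number of links is then at least $c\sum_{i\notin J,\,r_i<1}r_i^2-O(\sqrt\nu)$. It is also at least the number of $i\notin J$ with $r_i\ge1$. So there are $\gtrsim\nu$ links; we discard all other configurations.

The links have total length $\lesssim\lambda$ plus twice the number of blocks, so their average length is $\lesssim\lambda/\nu$. Let $k_1$ be a constant chosen below and let $M=\lfloor c\nu\rfloor$. For small $c$ and large $K$, the $k_1+M$ shortest links have total length at most $b_0/4$. The sides of the core are the edges of $J$, the $k_1$ shortest links, and one large arm of length $b$. This arm consists of the next $M$ links, of lengths $l_j$, and a remainder of length $a$. Let $\zeta\ge\delta$ be the amount by which the other sides together exceed $r_1$. Then $b=b_0+\zeta-(\text{total length of the $k_1$ links})\ge\frac34b_0$.

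\emph{The bias.} With parameter $1$, the sides outside $J$ contribute $\asymp b_0+\zeta$ to $\tau$. In the full polygon the edges outside $J$ contribute $\asymp\lambda$. The $k_1$ links make the numerators in $\gamma$ and $\gamma_Q$ at least $1$. Hence $\Lambda^{d+4}\lesssim(1+\zeta+1/\delta)^q$ for an integer $q=q(d)$. Taking $k_1=2(d+q)$, we get as before
\[
z\lesssim(1+\delta)^C\min(1,\delta)^q\prod_j(1+\ell_j)^{-(d-1)/2}.
\]
Let $\tilde\pi$ be the law of the shapes when each edge $i$ is tilted by $r_i$. With products over the sides other than edge $1$,
\[
\pi=\Phi\prod\varphi(\ell_j)^{-1}\,\tilde\pi\asymp\Phi e^{-r_1-\zeta}\prod(1+\ell_j)^{(d-1)/2}\,\tilde\pi\qquad\text{on }\{\delta>0\}.
\]
Thus $\Lambda^{d+4}z\pi\lesssim Z_*\sqrt\nu\,e^{-\zeta/2}\tilde\pi$. For $1\le\zeta\le2$, edge $1$ is the longest side, so $\delta=\zeta$, $\Lambda\lesssim1$ and $z\pi\asymp Z_*\sqrt\nu\,\tilde\pi$.

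\emph{The trial.} Condition on the shapes of the links and of the remainder. Attach the $M$ links to the remainder in turn, obtaining lengths $a=x_0,x_1,\dots,x_M=b$. All of these are at least $b_0/2$. With $t_j=x_j-x_{j-1}$, the $j$th triangle has
\[
h=\frac{l_j^2-t_j^2}{4l_j}\Big(1-\frac{l_j^2-t_j^2}{4x_{j-1}x_j}\Big).
\]
By \eqref{kernel}, the conditional density of $(t_j)$ under $\tilde\pi$, on the set $\zeta>0$, is
\[
\frac{b^{(d-1)/2}\varphi(b)e^{-b}}{a^{(d-1)/2}\varphi(a)e^{-a}}\prod_j\Big(1-\frac{l_j^2-t_j^2}{4x_{j-1}x_j}\Big)^\beta\prod_jf_j(t_j)\asymp\prod_jf_j(t_j),
\]
because $\sum l_j^2/(4x_{j-1}x_j)\le1/16$. So we draw the edges outside $J$ from their tilted laws, and retain the shapes of the links and the remainder. We draw $\zeta$ with density $\frac12e^{-\zeta/2}$, which determines $b$, apply Lemma~\ref{bridge} with $v=b-a$, and glue. The outcome has a computable density $\asymp\sqrt\nu\,e^{-\zeta/2}$ with respect to $\tilde\pi$. Thinning proves (a).

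\emph{The mass.} Under the tilted laws, the Chebyshev and Markov inequalities show that the following hold together with probability at least $\frac12$.
\begin{itemize}
\item The edges outside $J$ have total height $\lambda+O(\sqrt\nu)$. In particular there are enough links.
\item The $k_1+M$ chosen links have total height within $O(\sqrt\nu)$ of its mean given the shapes of the pieces.
\item The component of the remainder orthogonal to $e$ has squared norm $O(\lambda)$.
\end{itemize}
For the last item, note that given their shapes the pieces have independent centered transverse components. So the mean in question is $\lesssim\sum_{i\notin J}r_i^2/(1+r_i)\lesssim\lambda$.

On this event, for $b$ corresponding to any $\zeta\in[1,2]$, the remainder has height $b-\sum l_jL(l_j)+O(\sqrt\nu)\gtrsim\lambda$. Its length $a$ exceeds its height by $O(1)$. Lemma~\ref{bridge} now gives $\tilde\pi\{1\le\zeta\le2\}\gtrsim\nu^{-1/2}$, which proves (b).
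\end{proof}

\section{Sampling $P_{\varrho,r}$}

Unless stated otherwise, $\theta_I$, $w_I$, $\gamma$ and $\gamma_Q$ now refer to the full polygon. Say that $f$ has rate $H$ on $\Pol$ if $f\mu_r/(CHZ_*)$ has a trial of cost $O(n)$. If $f$ depends on at most $d+2$ edges, Proposition~\ref{reduce} transfers estimates from the cores in two ways.
\begin{itemize}
\item If $f$ has rate $\Lambda^{d+4}H$ on every core, it has rate $H$ on $\Pol$: run the two trials in succession. Likewise $\int f\,d\mu_\ell\lesssim\Lambda^{d+4}Hz$ on every core implies $\int f\,d\mu_r\lesssim HZ_*$.
\item If $\int f\,d\mu_\ell\gtrsim Hz$ on the cores with $\Lambda\le C$, then $\int f\,d\mu_r\gtrsim HZ_*$.
\end{itemize}
The factor $N$ involves all the edges, but it can be treated one pair at a time.

\begin{lemma}\label{pairs}
Given $\Gamma>0$ and a set $\Ex$ of at most six pairs, there is a number $B$, computable in time $O(n)$, with the following properties.

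(a) If $w_RF$ has rate $1$ for $R\in\Ex$ and $(1+w_R^2)F$ has rate $\Gamma$ for $R\notin\Ex$, then $NF$ has rate $B$.

(b) If $G\ge0$ and $\int w_RG\,d\mu_r$ is $\gtrsim Z_*$ for $R\in\Ex$ and $\gtrsim\Gamma Z_*$ for $R\notin\Ex$, then $\int NG\,d\mu_r\gtrsim BZ_*$.
\end{lemma}
\begin{proof}
Put $c_R=\theta_Rr_R/\varrho_R$, so that $N^2=\sum c_R^2w_R^2$. Let $S^2=\sum_{R\notin\Ex}c_R^2$ and $B=\sum_{\Ex}c_R+\Gamma S$. If every pair is in $\Ex$, omit the terms involving $S$. By Cauchy--Schwarz and the AM--GM inequality,
\[
\sum_{\Ex}c_Rw_R+\frac1S\sum_{R\notin\Ex}c_R^2w_R\ \lesssim\ N\ \le\ \sum_{\Ex}c_Rw_R+\frac1S\sum_{R\notin\Ex}c_R^2(1+w_R^2).
\]
The left inequality gives (b). For (a), choose $R\in\Ex$ with probability $c_R/B$ and $R\notin\Ex$ with probability $\Gamma c_R^2/(SB)$. Run its trial, and thin using the right inequality.

All this takes time $O(n)$. Indeed $\theta_I^2$ is $\prod_Iu_i$ times a quadratic polynomial in $\tau(I)$. So any sum $\sum_{|I|=k}\theta_I^2\prod_Iv_i$ with $k\le d$ is computed in one pass over the edges, by updating the sums of $\tau(I)^j\prod_Iu_iv_i$ for $j\le2$ and each size of $I$. In the same way, three such sums give all the marginals of one index of $R$. We draw that index first and then the other.
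\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $P_{\varrho,r}$ and $\mu_r$]
Apply Lemma~\ref{pairs} with $F=G=1$. If $d\ge3$, or if $d=2$ and $\gamma>c$, take $\Gamma=1$ and $\Ex=\emptyset$. The hypotheses follow by transfer from Lemmas~\ref{angles}, \ref{upper} and \ref{lower}(a).

If $d=2$ and $\gamma\le c$, take $\Gamma=\log(2/\gamma)$ and let $\Ex$ consist of the pairs among the four longest edges. For these pairs, $\delta/s_R\lesssim\Lambda$ on every core by Proposition~\ref{reduce}(c). Every other pair contains a short side of each core with $\Lambda\le C$. So the hypotheses follow from Lemmas~\ref{upper}(b) and \ref{lower}(a,b). If $\gamma=0$, then $n=4$, all pairs lie in $\Ex$, and $\Gamma$ is not used.

In each case $N\mu_r/(CBZ_*)$ has a trial of cost $O(n)$ and mass $\gtrsim1$. The same lemmas show that $|\mu_r|\gtrsim\Gamma Z_*$, and that $1$ has rate $\Gamma$ when $\Gamma<\infty$. This settles $\mu_r$.
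\end{proof}

\section{The quotient by $\SO(d)$}

For $d=2$ the factor $W$ is constant, so let $n>d\ge3$. Now $W$ is unbounded and depends on all the edges. We will dominate it by functions of only $d$ edges. For a list $i_1,\dots,i_d$ and a number $t>0$, put $Q=I_2$ and
\begin{equation}\label{F}
F=\min\big\{w_{I_2}^{-1},\,(t\,w_{I_3})^{-1/2}\big\}\prod_{k=3}^{d-1}w_{I_k}^{-1}.
\end{equation}

\begin{lemma}\label{flag}
On a small polygon with more than $d$ sides, and with its own scales, $F$ has rate $\log(2+1/(\gamma_Q+t))$. If $R$ is equal to or disjoint from $Q$, then $w_RF$ has rate $\delta/s_R$. If $\gamma_Q\le c$, then $\theta_{I_3}\gtrsim\theta_Q\asymp\delta/a_1$.
\end{lemma}
\begin{proof}
Use a fan which starts with the list, and write $x=x_Q$. The two terms of the minimum give two majorants, each comparable to a product of powers of the $\varsigma_k$ and $\xi_k$. The exponent of $\xi_k$ is at least $-(d-k)-\frac12$. So this factor is integrable, and it is sampled by changing a parameter of the beta distribution. By Lemma~\ref{angles}, the measures which remain on $\Pi$ are at most
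\[
Cz\,\varsigma_2^{-1}\,dU\qquad\text{and}\qquad Cz\,(t\varsigma_2\varsigma_3)^{-1/2}\,dU.
\]
We will use one or the other on each of at most four intervals of $x$. Lemma~\ref{powers} applies on each, so only their integrals need to be bounded.

\emph{The density of $x$.} Suppose that a value $x\le c\bar x$ is feasible. Then $\bar x\lesssim\delta$ by Lemma~\ref{box}, $a_2\gtrsim\bar x$, and $b_2\gtrsim\delta$. Put $b_j'=\min(b_j,\delta)$. Lemma~\ref{box} gives $\vol\Pi\gtrsim(\bar x^2/\delta)\prod_{j\ge3}b_j'$. The slice of $\Pi$ at $x$ is the polytope of the polygon $(x,b_1,b_2,\dots)$, whose parameter is at most $\delta$. So its volume is $\lesssim\frac{x}{x+b_3'}\prod_{j\ge3}b_j'$. The triangle inequalities force $x+b_3'\gtrsim\gamma_Q\delta$. Hence the $U$-density of $x$ is $\lesssim\min(\delta,x/\gamma_Q)/\bar x^2$ in this range, and $U\{x\le v\bar x\}\lesssim v^2/\gamma_Q$ for all $v$.

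By \eqref{sigma}, $\varsigma_2\le u$ implies $x\le v\bar x$ or $h_{T_2}\lesssim(u^2/v)s_{T_2}$. Take $v=(u^2\gamma_Q)^{1/3}$ and apply \eqref{concave} to the least slack. This gives
\begin{equation}\label{tail}
U\{\varsigma_2\le u\}\lesssim u\,(u/\gamma_Q)^{1/3}.
\end{equation}
If $\gamma_Q>c$, then $\int\varsigma_2^{-1}dU\lesssim1$, and we are done.

\emph{The case $\gamma_Q\le c$.} By \eqref{four}, $\bar x\asymp s_Q\asymp\delta$. Thus $\varsigma_2\lesssim x/\delta$ and $\theta_Q\asymp\delta/a_1$. Use the first majorant for $x\le C\gamma_Q\delta$ and for $x\ge c\delta$. It contributes $O(z)$, by \eqref{tail} in the first range and by \eqref{sigma} and \eqref{concave} in the second.

In the middle range $\varsigma_2\asymp x/\delta$, and $x$ has density $\lesssim1/\delta$. This density bound persists if $U$ is weighted by $\varsigma_3^{-1/2}\lesssim\sin^{-1/2}\alpha_3$. Indeed, put $l=\ell_{i_3}$. If $i_3\in Q'$, then $x_3=l+O(\gamma_Q\delta)$, so $|\cos\alpha_3|\lesssim\gamma_Q\delta/x+x/\delta$ is small. If $i_3$ is short, then Lemma~\ref{box} bounds the joint density of $(x,x_3)$ by $C/(\delta l)$, and $\sin^2\alpha_3\asymp1-|x_3-x|/l$. In both cases $\sin\alpha_3\gtrsim1$ somewhere, so $\varsigma_3\lesssim1$ also gives $\theta_{I_3}\gtrsim\theta_Q$.

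In the middle range use the second majorant where $x\le t\delta$ and the first elsewhere. The contribution is at most a constant times
\[
z\int_{\gamma_Q}^1\min\{v^{-1},(tv)^{-1/2}\}\,dv\lesssim z\log\Big(2+\frac1{\gamma_Q+t}\Big).
\]
For $R\in\{Q,Q'\}$ we have $w_R\lesssim x_R/\delta\lesssim x/\delta+\gamma_Q$, and with this extra factor the integral is $O(z)$. Any other $R$ disjoint from $Q$ has $\delta/s_R\ge1/\gamma_Q$, so the first assertion suffices for it.
\end{proof}

\subsection{Choosing the list}

Return to the full polygon, and put
\[
\bar e_k=\sum_{|I|=k}\varrho_I^2\theta_I^2,\qquad D(I)=\sum_{i\notin I}\varrho_i^2\frac{\theta_{I\cup i}^2}{\theta_I^2},\qquad\bar\lambda_k=\min_{|I|=k-1}D(I),\qquad t_Q^2=\frac{\bar e_1D(Q)}{\bar e_2}.
\]
Let $\overline W=\prod_{k<d}\bar e_k^{-1/2}$. Each of $\bar e_k$, $D(I)$ and $t_Q$ is computable in time $O(n)$. The $\bar\lambda_k$ are used only in the analysis.

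\begin{lemma}\label{product}
For $k<d$ we have $\bar e_k\asymp\bar\lambda_1\cdots\bar\lambda_k$.
\end{lemma}
\begin{proof}
One direction follows from $k\bar e_k=\sum_{|I|=k-1}\varrho_I^2\theta_I^2D(I)\ge\bar e_{k-1}\bar\lambda_k$. For the other, normalize $\mu_r$, which has mass $\asymp Z_*$. The min-max principle gives
\begin{equation}\label{minmax}
\lambda_k\le\sum_i\varrho_i^2\dist(y_i,V_I)^2\qquad\text{whenever }|I|=k-1.
\end{equation}
Transferring Lemma~\ref{angles} term by term, we get $\E\lambda_k\lesssim\bar\lambda_k$. On the other hand, $e_k/\bar e_k$ is a weighted average of the $w_I^2$. Each is $\gtrsim1$ with probability $\gtrsim1$ by Lemma~\ref{lower}(a), so the same is true of the average. By Markov's inequality, some polygon has both $e_k\gtrsim\bar e_k$ and $\lambda_j\lesssim\bar\lambda_j$ for all $j\le k$.
\end{proof}

Draw a random list by adding $i\notin I$ to the current set $I$ with probability $\varrho_i^2\theta_{I\cup i}^2/(\theta_I^2D(I))$, starting from $I_0=\emptyset$. This takes time $O(n)$. The probabilities telescope, as in \cite{DV}, so for every fixed polygon $y$ and every $k\le d$,
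\[
\E\Big[w_{I_k}^2\prod_{j<k}D(I_j)\Big]=k!\,e_k(y).
\]
Call the list \emph{good for $y$} if the bracket is at most $2d\,k!\,e_k(y)$ for all $k\le d$. This has probability $p(y)\ge\frac12$.

For a good list, Lemma~\ref{product} gives $e_k\gtrsim\bar e_kw_{I_k}^2$ for $k<d$. Also $e_2^2\gtrsim e_1e_3\gtrsim\bar e_1\bar e_2D(Q)w_{I_3}^2=(\bar e_2t_Qw_{I_3})^2$. So, taking $t=t_Q$ in \eqref{F},
\begin{equation}\label{dominate}
W(y)\lesssim\overline W\,F(y)\qquad\text{if the list is good for $y$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main} for $\hat P_{\varrho,r}$]
Call $Q$ \emph{exceptional} if $\gamma_Q+t_Q\le c$. By Proposition~\ref{reduce}(c), only six pairs need to be tested. For such a pair, Lemma~\ref{flag} applied to cores with $\Lambda\le C$ gives $\theta_Q\asymp\delta_*/a_1$ and
\begin{equation}\label{rest}
\sum_{i\notin Q}\varrho_i^2\lesssim D(Q)=t_Q^2\,\bar e_2/\bar e_1.
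\end{equation}
Since $\bar e_2/\bar e_1\lesssim\min_Q\varrho_i^2+\sum_{i\notin Q}\varrho_i^2$, the members of $Q$ carry the two strictly largest weights. So there is at most one exceptional pair. If there is none, put $\Gamma=1$ and $\Ex=\emptyset$. If there is one, put $\Gamma=\log(1/(\gamma_Q+t_Q))$ and $\Ex=\{Q,Q'\}$.

\emph{The trial.} For every list, $F$ satisfies the hypotheses of Lemma~\ref{pairs}(a). This follows by transfer from Lemma~\ref{flag}. Its second assertion is needed only when the list starts with the exceptional pair and $R\in\Ex$, and then $\delta/s_R\lesssim\Lambda$. The changes of scale cost at most $\Lambda^{d+1}$.

Draw a list and run the trial for $NF\mu_r/(CBZ_*)$. Fail if the list is not good for the outcome $y$, and otherwise thin using \eqref{dominate}. Averaged over the list, this is a trial for $p\,NW\mu_r/(CB\overline WZ_*)$. Testing a fresh list flips a $p(y)$-coin in time $O(n)$. So Lemma~\ref{coins}(b) lets us thin by $1/(4p(y))$. We obtain a trial of cost $O(n)$ for $NW\mu_r/(CB\overline WZ_*)$.

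\emph{The mass.} It remains to check the hypotheses of Lemma~\ref{pairs}(b) for $G=W/\overline W$. We have $\int e_k\,d\mu_r\lesssim\bar e_kZ_*$ and $\mu_r\{w_R\ge c\}\gtrsim Z_*$. Markov's inequality gives $\int w_RG\,d\mu_r\gtrsim Z_*$ for every $R$.

Now let $Q$ be exceptional and $R\notin\Ex$. There are $\gtrsim\Gamma$ dyadic numbers $v$ with $C(\gamma_Q+t_Q)\le v\le c$. Consider the disjoint sets $E_v=\{v\delta_*\le x_Q<2v\delta_*\}$. On $E_v$ we have $|y_Q|\le x_Q/a_1$, so $w_Q\lesssim v$. Then \eqref{rest} gives
\[
e_2\le\varrho_Q^2|y_Q|^2+e_1\sum_{i\notin Q}\varrho_i^2\lesssim v^2\bar e_2.
\]
Transferring Lemma~\ref{lower}(c), and Lemmas~\ref{angles} and \ref{upper}(a) through \eqref{minmax}, we get
\[
\mu_r(E_v\cap\{w_R\ge c\})\gtrsim v^{d-2}Z_*,\qquad\int_{E_v}\lambda_k\,d\mu_r\lesssim v^{d-2}\bar\lambda_kZ_*\quad(k<d).
\]
So on a subset of $E_v$ of mass $\gtrsim v^{d-2}Z_*$ we have $w_R\ge c$ and $\lambda_k\lesssim\bar\lambda_k$. There $e_k\asymp e_2\lambda_3\cdots\lambda_k\lesssim v^2\bar e_k$ for $2\le k<d$ by Lemma~\ref{product}, and hence $G\gtrsim v^{-(d-2)}$. Each $E_v$ thus contributes $\gtrsim Z_*$ to $\int w_RG\,d\mu_r$. Summing over $v$ completes the proof.
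\end{proof}

\section{Conclusion}

In each fixed dimension, the measures of \cite{CS} can be sampled exactly in time proportional to the size of a polygon, with no restriction on the edgelengths or the weights. In particular, the mean of any function with standard deviation $\sigma$ can be estimated without bias, to root mean square error $\epsilon\le\sigma$, from samples generated in expected time $O(n\sigma^2/\epsilon^2)$.

The result concerns complexity in the real-number model. We have not implemented the algorithm or analyzed it in finite precision. The constants in the proof are large, so we do not claim that it is faster than CoBarS at practical sizes. They also grow quickly with $d$, and we do not know whether expected time $O(nd)$ is possible with an absolute constant.

\end{document}
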